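\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\nC}{\mathcal{C}}
\newcommand{\nQ}{\mathcal{Q}}
\newcommand{\nV}{\mathcal{V}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tW}{\mathsf{W}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diam}{diam}

\title{On the recognition of self-affine sets that are homeomorphic to a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

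\begin{document}

\begin{abstract}
Let $N\ge 2$ be an integer and let $\D\subset\Z^3$ be a finite digit set. The equation $NT=T+\D$ has exactly one nonempty compact solution $T$. We prove that no algorithm can decide from $N$ and $\D$ whether $T$ is homeomorphic to a closed ball. This stays true if $\partial T$ is known to be a $2$-sphere and $|\D|\le(1+\varepsilon)N^3$. Moreover, we show that ball recognition is undecidable for the prototiles of self-similar tilings of $\R^3$ with expansion factor $2$. Both results come from a self-similar horned sphere, computed from a Turing machine, whose horns can be untangled if and only if the machine halts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context of the paper}
This paper asks whether one can tell from its defining data that a $3$-dimensional self-affine set is a ball.

Let $M$ be a $d\times d$ integer matrix all of whose eigenvalues lie outside the closed unit disk, and let $\D\subset\Z^d$ be finite and nonempty. By Hutchinson~\cite{Hut}, exactly one nonempty compact set $T=T(M,\D)$ satisfies
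\begin{equation}\label{eq:set}
MT=T+\D .
\end{equation}
It is called an \emph{integral self-affine set}. If $|\D|=|\det M|$ and $T$ has interior points, it is a \emph{self-affine tile} (see Lagarias and Wang~\cite{LW}). Finite graphs record how the pieces in \eqref{eq:set} meet, and they often lead to algorithms. For instance, one can compute the Lebesgue measure of $T$ (Bondarenko and Kravchenko~\cite{BK}) and decide whether a planar self-affine lattice tile is a disk (Bandt and Wang~\cite{BW}).

The search for a method that recognizes balls in higher dimensions goes back to Gelbrich~\cite{Gel}; see also \cite[Question~1.2]{DLN2}. In dimension $3$ the task splits into two steps. One first shows that $\partial T$ is a $2$-sphere, and then that this sphere is not wild like the horned sphere of Alexander~\cite{Al}. Conner and Thuswaldner~\cite{CT} gave checkable sufficient conditions for both steps, as well as a tile for which the second step fails. Deng, Liu, and Ngai~\cite{DLN1,DLN2} treated families with a triangular matrix. For a class of tiles with collinear digits, Thuswaldner and Zhang carried out the first step in~\cite{TZ1}. In~\cite{TZ2} they carried out the second step for a subclass, by combining the partitionings of Bing~\cite{Bing51} with a finite graph of intersection types. One would like a finite procedure of this kind that works for every self-affine set.

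There are reasons to hope for one. Triangulated $3$-balls can be recognized by an algorithm (Rubinstein~\cite{Rub}, Thompson~\cite{Tho}), so the classical unsolvability results for high-dimensional manifolds are no obstacle. Undecidability results for attractors are due to Dube~\cite{Dube} and to Jolivet and Kari~\cite{JK}, and these are the closest earlier results in the direction of the present paper. However, they use contractions with different linear parts, and they concern properties such as having empty interior, which is decidable for the sets \eqref{eq:set}.

\subsection{Description of the main results}
We show that no such procedure exists, even for scalar matrices and even if the first step has already been done. A subset of $\R^3$ is a \emph{tame ball} if it is the image of a cube under a homeomorphism of $\R^3$. Turing machines are always started on the empty tape.

\begin{theo}\label{thm:main}
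Fix a rational number $\varepsilon>0$. From a Turing machine $\TM$ one can compute an integer $N\ge2$ and a set $\D\subset\Z^3$ with $|\D|\le(1+\varepsilon)N^3$ such that the solution $T$ of $NT=T+\D$ has the following properties.
\begin{itemize}
\item[(1)] The boundary $\partial T$ is homeomorphic to $\mathbb{S}^2$.
\item[(2)] If $\TM$ halts then $T$ is a tame ball.
\item[(3)] If $\TM$ does not halt then the interior $T^\circ$ is not simply connected.
\end{itemize}
In particular, it is undecidable whether an integral self-affine set in $\R^3$ whose boundary is a $2$-sphere is homeomorphic to a ball.
\end{theo}

\begin{remark}
The theorem shows more than undecidability: the pairs $(N,\D)$ for which $T$ is not a ball cannot be enumerated. So no system of finitely checkable obstructions detects all of them. Passing to $T\times[0,1]^{d-3}$, which has the digit set $\D\times\{0,\dots,N-1\}^{d-3}$, we get the same conclusion in each dimension $d\ge3$.
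\end{remark}

The pieces $T+d$, $d\in\D$, in Theorem~\ref{thm:main} overlap. Our second result has no overlaps but several tiles. A \emph{tile substitution with expansion factor $2$} is a system
\begin{equation}\label{eq:subst}
2T_a=\bigcup_{b=1}^m\,(T_b+\D_{ab})\qquad(1\le a\le m)
\end{equation}
with finite sets $\D_{ab}\subset\Z^3$, in which each \emph{prototile} $T_a$ is a nonempty compact set equal to the closure of its interior, and the translates in each union have disjoint interiors. It is \emph{primitive} if the matrix $(|\D_{ab}|)$ is primitive. Such systems generate self-similar tilings of $\R^3$ ({\it cf.}~Solomyak~\cite{Sol}).

\begin{theo}\label{thm:tiling}
From a Turing machine $\TM$ one can compute a primitive tile substitution \eqref{eq:subst} whose prototile $T_1$ has the properties (1), (2), and (3) of Theorem~\ref{thm:main}. In particular, it is undecidable whether a given prototile of a self-similar tiling of $\R^3$ is homeomorphic to a ball.
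\end{theo}

\begin{remark}
A self-affine tile is a single prototile whose pieces do not overlap. Our theorems show that ball recognition in $\R^3$ is undecidable as soon as one of these two requirements is dropped, even if the excess of digits is an arbitrarily small fraction. They do not settle the case $|\D|=|\det M|$ itself, which is the setting of Gelbrich's question. Our construction makes essential use of the overlaps.
\end{remark}

Here is the idea. We drill thin dead-end tubes into a cube, one for each wire of an infinite monotone circuit that simulates $\TM$. A tube typically ends in an eyelet that winds around the tubes of its inputs, in such a way that its meridian is contractible if and only if the wire is true. Then we interrupt each eyelet by a small copy of the whole cube. This makes the boundary a sphere. The small copies can be cut by a disk precisely if the large one can, that is, if $\TM$ halts.

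Several ingredients are borrowed. The recursion is Alexander's~\cite{Al}, and chains of eyelets occur in Fox and Artin~\cite{FA} and in Bing~\cite{Bing61}. Products and commutators serve as Boolean gates in the picture-hanging puzzles of Demaine {\it et al.}~\cite{Dem}. Robinson~\cite{Rob} ran Turing machines on the rows of a hierarchical tiling of the hyperbolic plane, and our circuit is laid out in a similar way.

\subsection{Outline of the paper}
Section~\ref{sec:tools} collects three lemmas from topology and group theory. In Section~\ref{sec:horn} we build the circuit and the horned sphere and determine when it bounds a ball. The resulting set is defined by several set equations, which we merge into a single one in Section~\ref{sec:single}. The two theorems are derived in Section~\ref{sec:proofs}.

\section{Balls, limits of embeddings, and initial forms}\label{sec:tools}

In this section we fix notation and prepare the tools that we need. Let $Q=[0,1]^3$, with coordinates $x,y,z$. Its \emph{top} is the face $z=1$, its \emph{bottom} is the face $z=0$, and the other four faces are \emph{lateral}. A \emph{cube} is the image $q$ of $Q$ under a homothety with positive ratio. We write $A_q$ for the image of a set $A$ under this homothety, and $f_q$ for the corresponding conjugate of a map $f$. A family of sets is \emph{null} if for each $\eta>0$ only finitely many members have diameter greater than $\eta$.

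\subsection{Adding and removing balls}

\begin{lem}\label{lem:shell}
Let $A$ be a tame ball and let $(B_i)$ be a null family of polyhedral balls. Assume that each $B_i$ has a neighborhood that meets no other member and in which $A$ is polyhedral.
\begin{itemize}
\item[(1)] If $B_i\subset A$ and $B_i\cap\partial A$ is a disk for each $i$, put $A'=\overline{A\setminus\bigcup_i B_i}$.
\item[(2)] If $B_i\cap A$ is a disk in $\partial B_i$ for each $i$, put $A'=A\cup\bigcup_i B_i$.
\end{itemize}
In both cases $A'$ is the image of $A$ under a homeomorphism of $\R^3$, which can be chosen with support in an arbitrarily small neighborhood of $\overline{\bigcup_iB_i}$.
\end{lem}

\begin{proof}
For a single ball this is the usual push of a disk across a ball, which can be done in any neighborhood of the ball (see \cite[Chapter~4]{RS}). Choose these neighborhoods so that they are pairwise disjoint and form a null family. Then the pushes and their inverses combine to continuous maps of $\R^3$.
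\end{proof}

\subsection{Limits of embeddings}

\begin{lem}\label{lem:limit}
Let $A$ be a compact metric space. For $r\ge1$ let $\phi_r:A\to\R^3$ be an embedding and let $\nV_r$ be a family of pairwise disjoint compact subsets of $\R^3$. Assume that
\begin{itemize}
\item[(i)] each member of $\nV_{r+1}$ is contained in a member of $\nV_r$;
\item[(ii)] $\phi_r(a)\in V\in\nV_r$ implies $\phi_{r+1}(a)\in V$, while $\phi_{r+1}(a)=\phi_r(a)$ if $\phi_r(a)$ lies in no member of $\nV_r$;
\item[(iii)] $\sup_{V\in\nV_r}\big(\diam V+\diam\phi_r^{-1}(V)\big)\to0$ for $r\to\infty$.
\end{itemize}
Then $(\phi_r)$ converges uniformly to an embedding.
\end{lem}

\begin{proof}
By (i) and (ii), if $\phi_r(a)\in V\in\nV_r$ then all later images of $a$ lie in $V$. If $\phi_r(a)$ lies in no member of $\nV_r$, it is never moved again. With (iii) this gives uniform convergence. Let $a\ne b$. For large $r$, no member of $\nV_r$ contains both $\phi_r(a)$ and $\phi_r(b)$. By the first two sentences the limits are then distinct.
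\end{proof}

\subsection{Initial forms}
Let $\pi=\pi^{(1)}\supset\pi^{(2)}\supset\cdots$ be the lower central series of a group $\pi$. The commutator turns $\operatorname{gr}\pi=\bigoplus_k\pi^{(k)}/\pi^{(k+1)}$ into a Lie ring. An element $a\in\pi^{(k)}\setminus\pi^{(k+1)}$ has the \emph{initial form} $\ini(a)=a\pi^{(k+1)}$, a nonzero element of $\operatorname{gr}\pi$ that depends only on the conjugacy class of $a$.

\begin{lem}\label{lem:lie}
Let $\Omega\subset\R^3$ be open and connected, with $H_2(\Omega)=0$ and with $H_1(\Omega)$ free abelian of finite rank. Let $\pi=\pi_1(\Omega)$. Then $\operatorname{gr}\pi$ is the free Lie ring on any basis of $H_1(\Omega)$. Each element that has an initial form has infinite order. If $\ini(a)$ and $\ini(b)$ are linearly independent, then
\[
\ini(ab)\in\{\ini(a),\ \ini(b),\ \ini(a)+\ini(b)\}\quad\text{and}\quad \ini([a,b])=[\ini(a),\ini(b)]\neq0 .
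\]
\end{lem}

\begin{proof}
Stallings~\cite[Theorem~3.4]{St} proved that a homomorphism of groups which is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms of all lower central quotients. As $H_2(\pi)$ is a quotient of $H_2(\Omega)=0$, this applies to the map from a free group that sends its generators to lifts of the basis. The graded Lie ring of a free group is a free Lie ring. It is torsion-free, and two linearly independent homogeneous elements of it never commute (see \cite[Chapter~5]{MKS}). The assertions follow.
\end{proof}

\section{A horned sphere that computes}\label{sec:horn}

Fix a Turing machine $\TM$. In Section~\ref{sec:circuit} we translate it into an infinite circuit made of finitely many types of cells. In Section~\ref{sec:patterns} we realize this circuit by tubes in $Q$ and define a set $X$. Section~\ref{sec:meridian} shows that the fundamental group of the complement of the tubes evaluates the circuit. In Section~\ref{sec:topology} we deduce the topology of $X$.

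\subsection{The circuit}\label{sec:circuit}
By the standard simulation of $\TM$ by a cellular automaton, we can compute an alphabet $\Gamma=\{0,\dots,p-1\}$, distinct symbols $\square,b_0,h\in\Gamma$, and a map $f:\Gamma^3\to\Gamma$ with $f(\square,\square,\square)=\square$ that have the following property. Put $c_1(0)=b_0$, $c_1(i)=\square$ for $i\in\Z\setminus\{0\}$, and
\begin{equation}\label{eq:ca}
c_{t+1}(i)=f\big(c_t(i-3),c_t(i-2),c_t(i-1)\big)\qquad(t\ge1,\ i\in\Z).
\end{equation}
Then $\TM$ halts if and only if $h$ occurs in some $c_t$. (This is the usual automaton with three neighbors, shifted by two places in each step.) Note that $c_t(i)=\square$ unless $0\le i\le3(t-1)$. The \emph{code} of $a\in\Gamma$ is the string of $p$ bits, numbered from $0$, whose only $1$ is in position $a$.

A \emph{circuit} is a set of \emph{wires}. Each wire has a \emph{gate}, which is $0$, $1$, $u\wedge v$, or $u\vee v$ for two distinct wires $u,v$, called the \emph{inputs} of the gate. We distribute our circuit over a rooted ordered tree of \emph{cells}. The gate of a wire belongs to one cell, its \emph{sender}. The wire is used as an input in only one cell, its \emph{receiver}, which may be the sender itself. Values are passed on by gates of the form $u\wedge1$.

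A \emph{bus} consists of a \emph{register} of $4p$ wires and a \emph{flag} wire. It is sent from a cell to the next cell of the same level. A cell may also share a single \emph{upper wire} with its parent. The types of cells are listed in the following table. Here $\mathsf{A}^+$ stands for a nonempty string of letters $\mathsf{A}$, whose length is irrelevant for now, and $\tW=\tP_0\tR^+\tP_1\tR^+\cdots\tP_{p-1}\tR^+$.
\[
\begin{array}{c|c|c|l}
\text{type}&\text{bus}&\text{upper wire}&\text{types of the children}\\ \hline
\tS&\text{none}&\text{none}&\tS^+\\
\tR&\text{received and sent}&\text{none}&\tR^+\\
\tL&\text{sent}&\text{none}&\tS^+\,\tL\,\tR^+\\
\tP_a\ (a\in\Gamma)&\text{received and sent}&\text{received}&\tR^+\,\tP_a\,\tR^+\\
\tE&\text{received}&\text{sent}&\tR^+\,\tW^3\,\tE\,\tS^+\\
\tO&\text{none}&\text{sent}&\tS^+\,\tL\,\tR^+\,\tW^4\,\tE\,\tS^+
\end{array}
\]
Cells with an upper wire are called \emph{ported}, the others \emph{plain}. Plain cells have only plain children. The root has type $\tO$ and level $0$, and its upper wire has no receiver. Level $t\ge1$ of the tree reads $\tS^+\tL\,\tR^+\tW^{3t+1}\tE\,\tS^+$, so every bus has a sender and a receiver. Each type carries a finite acyclic circuit that acts as follows.
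\begin{itemize}
\item $\tS$ has no wires, and $\tR$ copies its bus.
\item $\tL$ sends the code of $\square\square\square\square$ in the register and the flag $0$.
\item $\tP_a$ receives a bit $\beta$ on its upper wire. It sends the register with the oldest bit dropped and $\beta$ appended. It sends the flag unchanged if $a\neq h$, and its disjunction with $\beta$ if $a=h$. The received register ends with the codes of three symbols, followed by $a$ further bits. The cell tells its ported child whether $f$ maps these three symbols to $a$. This is a disjunction of conjunctions of register bits.
\item $\tE$ sends the code of $\square\square\square$ to its $3p$ children of the types $\tP_a$. Its upper wire has the gate $u\vee v$, where $u$ is the received flag and $v$ is the upper wire of its child of type $\tE$.
\item $\tO$ sends the code of $b_0\square\square\square$ to its $4p$ children of the types $\tP_a$. Its upper wire has the gate $v\wedge1$, where $v$ is the upper wire of its child of type $\tE$.
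\end{itemize}
Let $w_0$ be the upper wire of the root, and let $w_t$ be that of the cell of type $\tE$ on level $t\ge1$. For $K\ge1$ replace the gate of $w_K$ by $0$, and let $\nC_K$ consist of $w_0$ and all wires on which it then depends.

\begin{lem}\label{lem:circuit}
The circuit $\nC_K$ is finite and acyclic, and all its wires except $w_K$ are sent and received on levels less than $K$. The wire $w_0$ has the value $1$ in $\nC_K$ for some $K$ if and only if $\TM$ halts.
\end{lem}

\begin{proof}
Apart from the wires $w_t$, information flows only to the right and from parents to children. This gives the first assertion. Number the blocks $\tW$ on level $t$ by $0,\dots,3t$. By induction on $t$ and \eqref{eq:ca}, the cell $\tP_a$ in block $i$ receives the bit $1$ if and only if $c_t(i)=a$. Indeed, the three new blocks on level $t+1$ have numbers greater than $3t$, where $c_{t+1}$ equals $\square$. Hence the flag that reaches $\tE$ on level $t$ is $1$ if and only if $h$ occurs in $c_t$. The value of $w_0$ in $\nC_K$ is the disjunction of these flags for $t<K$.
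\end{proof}

\subsection{Tubes and patterns}\label{sec:patterns}
We first choose models for the gates $\wedge$ and $\vee$. Each model consists of a box containing a polygonal circle (the \emph{eyelet}), an \emph{output arc} from the boundary of the box to the eyelet, and two properly embedded \emph{input arcs} $\alpha_1,\alpha_2$. They are disjoint except for the endpoint of the output arc, and they satisfy the following conditions inside the box.
\begin{itemize}
\item[$(\wedge)$] The eyelet bounds a disk. Its interior is crossed once by each $\alpha_i$ and has no other point in common with the arcs.
\item[$(\vee)$] The eyelet bounds a once-punctured torus whose interior misses the arcs. It contains two simple closed curves that cross in a single point. The $i$-th curve bounds a disk that is crossed once by $\alpha_i$ and misses the eyelet and the other two arcs.
\end{itemize}
For $(\vee)$, take an unknotted torus with a meridian disk and a longitude disk, and remove a small open disk from the torus away from these. The complement of the resulting $2$-complex is connected, so the arcs exist.

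Let $n$ be a large multiple of $4$. Divide $[0,n]^3$ into unit cubes, called \emph{voxels} and indexed by $(i,j,k)\in\{0,\dots,n-1\}^3$. We single out the following sets of voxels.
\begin{align*}
&\text{the \emph{row}:}&&(i,1,0)\quad\text{for all } i,\\
&\text{the \emph{zone}:}&&(i,j,k)\quad\text{with } 3\le j\le n-3\text{ and } k\le n-5,\\
&\text{the \emph{duct} at $i$:}&&(i,1,1)\text{ and }(i,2,1),\\
&\text{the \emph{shaft}:}&&(5,5,k)\quad\text{with } k\ge n-4 .
\end{align*}
Thus the zone is a groove in the bottom that runs in the $x$-direction, and the row lies next to it. All congruences below are modulo $4$. A \emph{node} is a voxel of the zone with $i\equiv j\equiv k\equiv1$. A \emph{track} is a straight line of five voxels joining two nodes. A \emph{lead} is a straight line of voxels from a node to the boundary of the zone that contains no other node.

For each type $s$ we now define a \emph{pattern}. Give $s$ exactly $n$ children and assign them to the voxels of the row from left to right. We do this so that the ported children have positions $i\equiv1$ with $5\le i\le n-7$. We think of each child as carrying a scaled copy of its own pattern. Then the shaft of a ported child opens into the duct at its position.

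For each gate $\wedge$ or $\vee$ of $s$, realize its model by tracks in a box inside the zone. We make these boxes disjoint, and we let each eyelet contain a vertical track in the layer $j=n-3$. For each wire we then lay a \emph{stem}, which is a simple path. It starts at the bottom of the receiver and runs through the input arcs of all gates that use the wire. If the sender is another cell, the stem passes into it. A wire of a bus does so through the face between the two cells, at a position that depends only on its number in the bus. An upper wire does so through the shaft of the child and the duct above it. The stem of $w_0$ starts at the top of the shaft of the root. The end of the stem depends on the gate of the wire.
\begin{itemize}
\item For $\wedge$ and $\vee$ it ends with the output arc of the model.
\item For $1$ it ends at a node.
\item For $0$ it traverses a vertical track in the layer $j=n-3$ and ends at the bottom of the sender.
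\end{itemize}
Inside the zone, stems consist of tracks and leads. They are pairwise disjoint and meet the boxes of the gates only in the prescribed arcs. Nothing else is required, so they may be knotted or linked. Such a layout exists for large $n$. With the two models fixed once and for all, it can be found by exhaustive search.

The \emph{tube} of a wire is the union of the voxels of its stem and, if there is one, its eyelet. For each gate other than $1$, the middle voxel of the vertical track chosen above is called a \emph{gap}. In the pattern of $s$, a voxel of the row contains the corresponding child, and a gap contains a cell of type $\tO$. The other voxels of the tubes are \emph{empty}, and all remaining voxels are \emph{full}.

Finally we \emph{stretch} the patterns. Let $\lambda\ge1$ and $N\ge\lambda n$ be integers, to be chosen in Section~\ref{sec:proofs}. We increase the number of layers in each direction to $N$, in the same way for all patterns. In the $x$-direction we repeat the layer $i=0$, and in the $z$-direction the layer $k=n-1$. In the $y$-direction we repeat every layer except $j=1$ and $j=n-3$ at least $\lambda$ times. Gaps and children are still cubes, and only the first child, which has type $\tS$ or $\tR$, is repeated. So the circuit acts as before. We keep the old indices, which now denote boxes.

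Place the pattern of $s$ in $Q$ and substitute repeatedly. Let $X_s$ be the closure of the union of all full voxels that appear. Then $NX_s$ is a union of integer translates of $Q$ and of the sets $X_{s'}$, as prescribed by the pattern. We put
\[
X=X_{\tO}.
\]

To describe $X$, substitute only in the rows, starting from $\tO$. The cells of level $t$ become cubes of side $N^{-t}$. They stand in a line on the bottom of $Q$ and shrink to a segment $J$ for $t\to\infty$. Let $Z$ be the closure of the union of the tubes of all wires, gaps included, and let
\[
\Omega=Q^\circ\setminus Z .
\]
Let $Z^+$ be the tube of $w_0$ and put $Z^-=Z\setminus Z^+$. These sets are compact and disjoint. They miss the lateral faces of $Q$, because the first and the last child of the root have type $\tS$. The set $Z^+$ is connected and meets $\partial Q$ only in the top. The set $Z^-$ meets $\partial Q$ only in the bottom, and each of its components reaches the bottom.

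Removing the gaps breaks each tube into one or two \emph{fingers}. A finger is a thickened tree, hence a polyhedral ball, and it meets $\partial Q$ in a single rectangle. It lies in at most two cells of equal or consecutive levels. So the fingers form a null family that accumulates only at $J$. Let $Y$ be the closure of what remains of $Q$ after removing all fingers. By Lemma~\ref{lem:shell} there is a homeomorphism $\psi$ of $\R^3$, supported in an arbitrarily small neighborhood of $Z$, with
\begin{equation}\label{eq:psi}
\psi(Q)=Y .
\end{equation}
The set $X$ arises from $Y$ by replacing each gap $q$ by $X_q$.

\subsection{The meridian of the root}\label{sec:meridian}
Let $\mu$ be a loop in $\Omega$ that runs once around $Q$, close to the lateral faces.

\begin{prop}\label{prop:mu}
If $\TM$ halts then $\mu$ is null-homotopic in $\Omega$. Otherwise $\mu$ has infinite order in $\pi_1(\Omega)$.
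\end{prop}

\begin{proof}
For a wire $w$ let $m_w$ be a meridian of its stem. As the stem does not branch, $m_w$ is well defined up to conjugation and inversion. Sliding $\mu$ up and along the top shows that we may take $\mu=m_{w_0}$. If $w$ has the gate $1$ then $m_w=1$. If $w$ has an eyelet, let $g_w$ be a meridian of the eyelet and let $l_w$ be its parallel on the spanning surface of the model. The boundary of a neighborhood of the eyelet is a torus that is punctured once by the stem. Together with $(\wedge)$ and $(\vee)$ this yields, up to conjugation and inversion,
\begin{equation}\label{eq:rel}
m_w=[l_w,g_w],\qquad
l_w=\begin{cases} m_u'\,m_v' &\text{if $w$ has the gate } u\wedge v,\\
[m_u',m_v'] &\text{if $w$ has the gate } u\vee v.\end{cases}
\end{equation}
Here $m_u'$ and $m_v'$ are conjugates of $m_u^{\pm1}$ and $m_v^{\pm1}$. By induction over $\nC_K$, each wire with the value $1$ in $\nC_K$ has a trivial meridian. In view of Lemma~\ref{lem:circuit} this proves the first assertion.

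Now assume that $\TM$ does not halt and that $\mu^e$ is null-homotopic in $\Omega$ for some $e\neq0$. By compactness the homotopy takes place in $\{z>N^{-K}\}$ for some $K\ge1$. Let $\Omega_K$ be obtained from $Q^\circ$ by removing the tubes of the wires of $\nC_K$ and the entire cell of type $\tE$ on level $K$. This cell joins the stem of $w_K$ to the bottom, so $w_K$ now looks like a wire with the gate $0$. The homotopy lies in $\Omega_K$, and \eqref{eq:rel} holds in $\pi_1(\Omega_K)$ for the gates of $\nC_K$.

The complement of $\Omega_K$ in $\mathbb{S}^3$ is a polyhedron with the homotopy type of a wedge of circles. There is one circle for each eyelet and one for each gate $0$. For a wire with the gate $0$ put $g_w=m_w$. By Alexander duality, $\Omega_K$ is connected, $H_2(\Omega_K)=0$, and the classes of the $g_w$ form a basis of $H_1(\Omega_K)$. Thus Lemma~\ref{lem:lie} applies.

Order the wires of $\nC_K$ linearly, so that each wire comes after the inputs of its gate. Let $\mathfrak{L}_{<w}$ and $\mathfrak{L}_{\le w}$ be the Lie subrings generated by the $g_u$ with $u<w$ and $u\le w$, respectively. We claim that
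\begin{equation}\label{eq:claim}
\text{if $w$ has the value $0$, then $\ini(m_w)$ exists and lies in $\mathfrak{L}_{\le w}\setminus\mathfrak{L}_{<w}$.}
\end{equation}
This is clear for the gate $0$. Let $w$ have the inputs $u,v$, and assume \eqref{eq:claim} for all earlier wires. If $u$ and $v$ both have the value $0$, then $\ini(m_u)$ and $\ini(m_v)$ are linearly independent, because only one of them involves the later of the generators $g_u,g_v$. By \eqref{eq:rel} and Lemma~\ref{lem:lie}, $l_w$ then has an initial form in $\mathfrak{L}_{<w}$. Otherwise the gate is $\wedge$ and exactly one input has the value $1$. Its meridian is trivial, and we reach the same conclusion. Hence $\ini(m_w)=\pm[\ini(l_w),g_w]$ is nonzero and of degree one in $g_w$. This proves \eqref{eq:claim}.

By Lemma~\ref{lem:circuit} the wire $w_0$ has the value $0$. So $\mu$ has infinite order in $\pi_1(\Omega_K)$, a contradiction.
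\end{proof}

\subsection{The topology of $X$}\label{sec:topology}
For later use we insert copies of $X$ into more general balls. Let $B$ be a tame ball and let $\nQ$ be a null family of cubes contained in $B$. We call $(B,\nQ)$ \emph{admissible} if
\begin{itemize}
\item the concentric cubes of twice the side length are pairwise disjoint, and
\item for each $q\in\nQ$, the two translates of $q$ directly above and below $q$ have interiors disjoint from $B$.
\end{itemize}
Let $B^*$ be the set obtained from $B$ by replacing each $q\in\nQ$ by $X_q$. Both $(Q,\{Q\})$ and $Y$ with its gaps are admissible, and in both cases $B^*=X$.

\begin{prop}\label{prop:insert}
Let $(B,\nQ)$ be admissible. Then $\partial B^*$ is a $2$-sphere. If $\TM$ halts then $B^*$ is a tame ball.
\end{prop}

\begin{proof}
Put $(B_1,\nQ_1)=(B,\nQ)$. Let $B_{r+1}$ arise from $B_r$ by replacing each $q\in\nQ_r$ by $Y_q$, and let $\nQ_{r+1}$ consist of the gaps of these sets $Y_q$. Each family $\nQ_r$ is null and satisfies the two conditions above with respect to $B_r$. The largest diameter in $\nQ_r$ tends to $0$, and the sets $B_r$ decrease to $B^*$.

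Assume first that $\TM$ halts. By Proposition~\ref{prop:mu}, the curve $\partial Q\cap\{z=\frac12\}$ is null-homotopic in the $3$-manifold $\Omega\cup(\partial Q\cap\{0<z<1\})$. By Dehn's lemma~\cite{Pap} it bounds a properly embedded polyhedral disk there. This disk cuts $Q$ into two polyhedral balls, of which the upper one contains $Z^+$ and the lower one contains $Z^-$. Shrink these balls slightly away from the disk and the lateral faces, and extend them by thin prisms beyond the top and the bottom, respectively. We obtain disjoint balls
\[
V^\pm\subset(0,1)^2\times[-\tfrac12,\tfrac32]\quad\text{with}\quad Z^\pm\subset(V^\pm)^\circ
\]
such that $(V^\pm,V^\pm\cap Q)$ is homeomorphic to the pair formed by the unit ball and a half ball. Choose $\psi$ in \eqref{eq:psi} with support in $C^+\cup C^-$, where $C^\pm$ is compact and $Z^\pm\subset C^\pm\subset(V^\pm)^\circ$. Radial maps of the unit ball provide homeomorphisms $\sigma$ of $\R^3$ that are supported in $V^+\cup V^-$, preserve $Q$, and make the diameters of $\sigma^{-1}(C^+)$ and $\sigma^{-1}(C^-)$ as small as we like.

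Let $\nV_r=\{V_q^+,V_q^-:q\in\nQ_r\}$. These sets are pairwise disjoint, and $V_q^\pm\cap B_r=V_q^\pm\cap q$. For a gap $q'$ of $Y$, both sets $V_{q'}^\pm$ lie in the tube that contains $q'$. Hence each member of $\nV_{r+1}$ lies in $C_q^+$ or in $C_q^-$ for some $q\in\nQ_r$. Let $\phi_1$ be the identity and put $\phi_{r+1}=\theta_r\circ\phi_r$. Here $\theta_r$ equals $(\psi\circ\sigma)_q$ on $V_q^+\cup V_q^-$ for $q\in\nQ_r$, with $\sigma$ depending on $q$, and is the identity elsewhere. As $\nV_r$ is null, $\theta_r$ is a homeomorphism, and $\theta_r(B_r)=B_{r+1}$. Since $\psi$ preserves $C^\pm$, we have
\[
\phi_{r+1}^{-1}(C_q^\pm)=\phi_r^{-1}\big((\sigma^{-1}C^\pm)_q\big),
\]
and we choose $\sigma$ so that this set has diameter less than $1/r$. By Lemma~\ref{lem:limit}, applied to a large closed ball outside of which nothing moves, the maps $\phi_r$ converge to a homeomorphism of $\R^3$. It maps $B$ onto $B^*$.

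Now let $\TM$ be arbitrary. We run the same scheme on the boundary alone. Let $F^+$ be the top and $F^-$ the bottom of $Q$, and this time put $V^\pm=F^\pm\cup Z^\pm$. These sets are compact and disjoint. Choose $\psi$ so that it fixes a neighborhood of the lateral faces. The disk $\psi(F^\pm)$ lies in $V^+\cup V^-$ and contains the boundary curve of $F^\pm$, so it lies in $V^\pm$. The set $C^\pm=F^\pm\cap\psi^{-1}(Z^\pm)$ is a compact subset of the open square $F^\pm$. Hence there are radial homeomorphisms $\sigma$ of $F^\pm$ that fix its boundary curve and make $\sigma^{-1}(C^\pm)$ as small as we like. Define $\nV_r$ as before. Then $V_q^\pm\cap\partial B_r=F_q^\pm$ for $q\in\nQ_r$, and each member of $\nV_{r+1}$ lies in some $Z_q^\pm$. Let $\theta_r:\partial B_r\to\partial B_{r+1}$ be the homeomorphism that equals $(\psi\circ\sigma)_q$ on each $F_q^\pm$ and is the identity elsewhere. With $\sigma$ chosen as before, Lemma~\ref{lem:limit} shows that the compositions converge to an embedding of $\partial B$. Its image consists of the limits of sequences $a_r\in\partial B_r$. Since the sets $B_r$ decrease to $B^*$, these limits are exactly the points of $\partial B^*$.
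\end{proof}

\begin{prop}\label{prop:wild}
If $\TM$ does not halt then $\mu$ is not null-homotopic in $X^\circ$.
\end{prop}

\begin{proof}
Define $\nQ_r$ as in the previous proof, starting from $(Q,\{Q\})$. For $q\in\nQ_r$, $r\ge2$, let $A_q$ be the open annulus obtained from the lateral faces of $q$ by deleting their upper and lower edges. Let $\Omega^*$ be the union of $\Omega$ and all the sets $\Omega_q\cup A_q$. Every other point of $X$ is a limit of points outside $X$. Thus $X^\circ\subset\Omega^*$.

The space $\Omega^*$ is a tree of the spaces $\Omega_q$, glued along the two-sided annuli $A_q$. The core of $A_q$ has infinite order on both sides. On the inner side this is Proposition~\ref{prop:mu}. On the outer side, the core has linking number $\pm1$ with a closed curve outside the adjacent copy of $\Omega$. This curve is the eyelet through $q$, or the stem through $q$ closed up along the bottom in the case of a gate $0$. By van Kampen's theorem and the normal form for amalgamated products, $\pi_1(\Omega)$ injects into the fundamental group of each finite subtree, and hence into $\pi_1(\Omega^*)$. So $\mu$ is essential in $\Omega^*$, and {\it a fortiori} in $X^\circ$.
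\end{proof}

\section{From several set equations to one}\label{sec:single}

The sets $X_s$ with $s\ne\tO$ need not be balls, because stems run through their faces. In Section~\ref{sec:cover} we cover them by finitely many subsets without this defect. In Section~\ref{sec:bar} we line these subsets up in a bar. A small copy of the bar can then supply any one of them, while the rest of the copy is hidden in full voxels.

\subsection{Covering the cells}\label{sec:cover}
Let $s\neq\tO$ be a type, let $\delta\in\{1,-1\}$, and let $v=(i,j,k)$ be a voxel of the zone, taken before stretching. We need two more kinds of boxes, which depend on $\delta$.
\begin{itemize}
\item For a ported child at position $i_0$, its \emph{slab} consists of the four voxels $(i_0+\delta,j',k')$ with $j'\in\{1,2\}$ and $k'\in\{0,1\}$. It lies alongside the duct at $i_0$ and contains one plain child, which we call \emph{omitted}.
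\item If $s$ is ported, its \emph{slot} consists of the voxels $(i',5,k')$ with $k'\ge n-4$ and $\delta(i'-5)\ge0$. It extends the shaft to a lateral face.
\end{itemize}
Next we define a set of voxels in the zone, the \emph{piece} of $(s,\delta,v)$.
\begin{itemize}
\item[(a)] If $v$ is empty in the pattern of $s$, the piece is empty.
\item[(b)] If $v$ is a gap, the piece consists of $v$ and $(i,j-1,k)$.
\item[(c)] If $v$ is full and $j\in\{3,n-3\}$ or $k=n-5$, the piece is $v$, unless $v$ shares a face with a slab or the slot. In that case it is empty.
\item[(d)] For any other full $v$, the piece is the following path. Start at $v$. Make one step in the $x$-direction if $i\equiv1$, then one step in the $z$-direction if $k\equiv1$, and then go in the $y$-direction until $j=n-3$.
\end{itemize}
A voxel of the zone that belongs to a tube has at least two indices $\equiv1$. If it is $(i+1,j,k)$ with $i\equiv1$, then $(i,j,k)$ belongs to the tube as well. Hence all voxels of a piece are full in the pattern of $s$, except for the gap in (b).

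The pattern of $(s,\delta,v)$ is obtained from the pattern of $s$ as follows. Make the slabs, the slot, and all voxels of the zone outside the piece empty. Replace each child $s'$ that is not omitted by $(s',\delta,v)$. A gap in the piece still contains $\tO$. After stretching, these patterns define compact sets $X(s,\delta,v)$ in the same way as before. Their number does not depend on $\lambda$ or $N$.

\begin{lem}\label{lem:cover}
For $s\neq\tO$ we have $X_s=\bigcup_{\delta,v}X(s,\delta,v)$.
\end{lem}

\begin{proof}
The inclusion $\supset$ holds voxel by voxel. For the converse, consider a cell $c$ that descends from $s$ through the rows, or is the initial cell itself. Call it \emph{present} for $\delta$ if neither it nor one of its ancestors is omitted. Ported cells have only ported ancestors, so they are present for both signs. If $c$ is plain, then only the first plain cell on the way from $s$ to $c$ can be omitted. This happens for at most one sign, since ported siblings are at least four places apart. So $c$ is present for some sign, and being plain it has neither slabs nor a slot.

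It therefore suffices to show that each nonempty voxel of $c$ outside the row is kept, for some $v$ and at least one sign. A full voxel outside the zone lies in a slab or the slot for at most one sign. A nonempty voxel $v$ of the zone belongs to its own piece, unless the exception in (c) applies. This exception also applies for at most one sign. Indeed, the slots for the two signs share only the shaft, and the voxel below the shaft belongs to a tube. Finally, $X_s$ is the closure of the union of the contents of all these voxels.
\end{proof}

\begin{lem}\label{lem:runs}
Consider the stretched pattern of $\tO$ or of some $(s,\delta,v)$. Each full voxel lies in a run of at least $\lambda$ consecutive full voxels in the $y$-direction. Each child and each gap that occurs has at least $\lambda$ consecutive full voxels on either side in this direction.
\end{lem}

\begin{proof}
Before stretching, the layers $j=0$ and $j=n-2$ are full, and these are adjacent to the only two layers that are not repeated. This gives the first assertion, and the second one for one side. On the other side, the voxel $(i,2,0)$ next to a child that is not omitted is full, and so is the voxel $(i,n-4,k)$ next to a gap, by (b).
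\end{proof}

\subsection{The bar}\label{sec:bar}
Let $A_0=Q$ and $A_1=X$, and let $A_2,\dots,A_{\ell_0-1}$ be the sets $X(s,\delta,v)$. For an integer $\ell>\ell_0$ put $A_m=Q$ for $\ell_0\le m<\ell$ and, with $e_2=(0,1,0)$,
\begin{equation}\label{eq:T}
T=\bigcup_{m=0}^{\ell-1}(A_m+me_2).
\end{equation}

\begin{prop}\label{prop:bar}
There is an admissible pair $(B,\nQ)$ with $T=B^*$.
\end{prop}

\begin{proof}
Define $B$ like $T$, but with all gaps regarded as full, and let $\nQ$ be the family of these gaps. Then $T=B^*$. The two conditions on $\nQ$ hold because a piece contains at most one gap and does not contain the voxels above and below it. It remains to show that $B$ is a tame ball.

We start from the box $[0,1]\times[0,\ell]\times[0,1]$ and apply Lemma~\ref{lem:shell} seven times. First we remove the fingers from the unit cube that belongs to $A_1$. The other six steps are performed simultaneously in all present cells of all the sets $X(s,\delta,v)$. In each of these sets we number the cells of each level from left to right.
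\begin{enumerate}
\item Remove the slabs. Each of them meets the current boundary in its bottom face.
\item Remove the zones of the cells with even number.
\item Remove the zones of the cells with odd number. In this step and the previous one, a zone meets the current boundary in the following sets. The first is its bottom face. Then there are the rectangles along which it touches the slabs of its own cell. These stand on an edge of the bottom face and are disjoint from each other and from the two end faces. Finally, an end face is contained in the boundary if it borders on a removed zone, on a slab, or on the outside of the box. Otherwise it meets the boundary only in its lower edge. The union of these sets is a disk.
\item Remove the ducts. Each of them meets the current boundary in two adjacent faces, namely the side toward its slab and the end toward the zone.
\item Remove the slots. Each of them meets the current boundary in its bottom, its top, and one end. The bottom borders on the zone. The top and this end border on the duct and the slab of the parent, or on the outside of the box if there is no parent. These three faces form a disk.
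\item Add the nonempty pieces. Each is a polyhedral ball. In the cases (b) and (d) it meets the current set in one face, which borders on the layer $j=n-2$. In case (c) it meets it in one face or in two adjacent faces. A piece touches the face $x=0$ or $x=1$ of its cell only if $v$ does. As $v$ is the same in all cells, pieces in adjacent cells are disjoint.
\end{enumerate}
In each step the balls are pairwise disjoint, and each cell contributes finitely many of them. So they form a null family that accumulates only at the translates of $J$. Only the slabs meet these segments. When they are removed the current set is a box near each of them, and the slabs of deeper levels keep a positive distance from a given slab, because ported children are never at the ends of a row. Thus Lemma~\ref{lem:shell} applies in each step. The final result is $B$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

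We now choose the parameters and read off the set equations.

\subsection{Proof of Theorem~\ref{thm:main}}
The numbers $n$ and $\ell_0$ are computed from $\TM$. Choose $\ell>\ell_0$ with $\ell/(\ell-\ell_0)\le1+\varepsilon/2$ and put $\lambda=2\ell$. Let $N\ge\lambda n$ and let $T$ be as in \eqref{eq:T}.

By Propositions~\ref{prop:bar} and~\ref{prop:insert}, $T$ satisfies (1) and (2). For (3), recall that $X$ contains a neighborhood in $Q$ of the lateral faces. Moving each point in the $y$-direction to the nearest point of $\{1\le y\le2\}$ retracts $T^\circ$ onto the union of $X^\circ+e_2$ and two open squares, and this union can be pushed into $X^\circ+e_2$. Hence $\pi_1(X^\circ)$ injects into $\pi_1(T^\circ)$, and (3) follows from Proposition~\ref{prop:wild}.

It remains to construct $\D$. The set $NT$ is described by an array of $N\times N\ell\times N$ unit cubes. By Lemma~\ref{lem:cover}, each of them is empty, is full, or contains a translate of a union of some of the sets $A_m$. We treat each of the $N^2$ lines in the $y$-direction separately.

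Let the cube $Q+u$ be of the third kind, and let $A_m+u$ be one of the sets in the union. The translate $T+u-me_2$ contains $A_m+u$. By Lemma~\ref{lem:runs}, the rest of this translate lies in full cubes. So at most $\ell$ translates of $T$ that are contained in $NT$ cover the content of $Q+u$.

Now consider a maximal run of full cubes, numbered $0,\dots,\rho-1$. By Lemma~\ref{lem:runs} we have $\rho\ge2\ell$. Take the translates of $T$ that start at the positions $0,\dots,\ell_0-1$, at the multiples of $\ell-\ell_0$ up to $\rho-\ell$, and at $\rho-\ell$. They lie in the run. The copies of $A_0=Q$ cover its first $\ell_0$ cubes, and the copies of $A_{\ell_0},\dots,A_{\ell-1}$ cover the others. We have used at most $\rho/(\ell-\ell_0)+\ell_0+2$ translates.

Let $\D\subset\Z^3$ be the set of all translation vectors used. It is computable from the patterns, and $NT=T+\D$. Each line contains at most $n\ell$ runs and at most $n\ell$ cubes of the third kind. Therefore
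\[
|\D|\le\frac{\ell}{\ell-\ell_0}\,N^3+n\ell(\ell+\ell_0+2)\,N^2 ,
\]
which is at most $(1+\varepsilon)N^3$ once $N\ge2n\ell(\ell+\ell_0+2)/\varepsilon$.

By invariance of domain, a subset of $\R^3$ that is homeomorphic to a ball has simply connected interior. Thus $T$ is homeomorphic to a ball if and only if $\TM$ halts. Since the halting problem is undecidable, Theorem~\ref{thm:main} is proved.

\subsection{Proof of Theorem~\ref{thm:tiling}}
Take $\lambda=1$ and $N=2^e\ge n$. Note that $X_{\tS}=Q$. For $s\ne\tS$ let $X_s'=\overline{Q\setminus X_s}$. The sets $X_s$ and $X_s'$ are nonempty and equal to the closures of their interiors. They cover $Q$ and have disjoint interiors. The pattern of $s$ writes $NX_s$ as a union of integer translates of $Q$ and of the sets $X_{s'}$, with disjoint interiors. Exchanging full and empty voxels gives the analogous equation for $NX_s'$.

As prototiles we take $Q$ and the sets $2^aX_s$ and $2^aX_s'$ with $s\ne\tS$ and $0\le a<e$, and we let $T_1=X$. For $a<e-1$, doubling such a set gives another prototile. For $a=e-1$ we use the equations just described. Finally, we write $2Q$ as the union of $X_{\tO}$, $X_{\tO}'$, and seven translates of $Q$. This is a tile substitution of the form \eqref{eq:subst}.

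Each prototile eventually produces $Q$, because each pattern in question has both full and empty voxels. Conversely, $Q$ eventually produces each prototile, because all types other than $\tO$ occur among the children of $\tO$. As $Q$ also produces itself in one step, the substitution is primitive. By Propositions~\ref{prop:insert} and~\ref{prop:wild}, the prototile $T_1=X$ has the properties (1), (2), and (3). This proves Theorem~\ref{thm:tiling}.

\end{document}
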